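\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Bzero}{\mathcal{B}_0}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Real}{Re}

\title[Krzy\.z's conjecture for the sixth coefficient]
{An elementary proof of Krzy\.z's conjecture for the sixth coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the sixth Taylor coefficient of a zero-free
self-map of the disk has modulus at most $2/e$, and we identify the cases of
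equality. In particular every extremal function has six atoms, which
Wikstr\"om first proved by a computer search. Subordination expresses the
coefficient as a linear functional of a single quintic polynomial. Carlson's
inequality bounds this polynomial inside the disk in terms of its leading
coefficient, and Lagrange interpolation finishes the estimate. The numerical
work consists of nine five-point quadrature rules and a few constants, all of
which can be checked on a pocket calculator. Neither the structure theory of
extremals nor the entropy theorem of Lei and Zhang is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper proves the case $n=6$ of Krzy\.z's conjecture, with its equality
statement, by an argument that a reader can verify without a computer. Its
main ingredient is a pointwise inequality for a polynomial of degree five,
which leaves only two real parameters to consider.

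Write $a_k(f)$ for the Taylor coefficients of $f$ at the origin, $\Bzero$ for
the class of holomorphic maps of the unit disk $\D$ into $\D\setminus\{0\}$,
and $M_n$ for the supremum of $\abs{a_n}$ on $\Bzero$. We call $f\in\Bzero$
\emph{$M_n$-extremal} if $\abs{a_n(f)}=M_n$. The expected extremal is
\[
f_n(z)=\exp\Bigl(-\frac{1-z^n}{1+z^n}\Bigr),\qquad a_n(f_n)=\frac2e .
\]

\begin{conjecture}[Krzy\.z \cite{Krzyz}]
For $f\in\Bzero$ and $n\ge1$ one has $\abs{a_n(f)}\le2/e$, with equality only
if $f(z)=\zeta f_n(\varepsilon z)$ and $\abs\zeta=\abs\varepsilon=1$.
\end{conjecture}

The first two cases are classical. Hummel, Scheinberg and Zalcman \cite{HSZ}
settled $n=3$, proofs for $n=4$ are in \cite{Tan,Brown,Szapiel}, and Samaris
\cite{Samaris} settled $n=5$. The survey \cite{MSUV} gives the history. In
2026 Wikstr\"om \cite{Wikstrom} proved the case $n=6$ and Xie \cite{Xie} the
case $n=7$, both with computer assistance.

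\subsection{The computer-assisted proofs}
By \cite{HSZ}, an $M_n$-extremal function is a unimodular multiple of
\begin{equation}\label{eq:atomic}
\exp\Bigl(-\sum_{j=1}^N\lambda_j\frac{1+\alpha_jz}{1-\alpha_jz}\Bigr),
\end{equation}
where $N\le n$, the masses $\lambda_j$ are positive, and the $\alpha_j$ are
distinct points of the unit circle $\T$. The integer $N$ is its number of
\emph{atoms}. Agler and McCarthy \cite{AM} reduced the case $N=n$ to an entropy
inequality, which Lei and Zhang \cite{LZ} proved. Both computer-assisted proofs
rest on these results and then exclude $N<n$. For $n=6$, Wikstr\"om does so
with branch-and-bound trees that have about $3\cdot10^8$ nodes in all; he
also reproves the case $n=7$. Xie covers the space of masses, of dimension up
to six, using sum-of-squares certificates that are uniform in the $\alpha_j$.

\subsection{Results}
We prove the following statement directly, for all functions in $\Bzero$.

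\begin{theorem}\label{thm:main}
If $f\in\Bzero$, then $\abs{a_6(f)}\le2/e$. Equality holds if and only if
$f(z)=\zeta f_6(\varepsilon z)$ with $\abs\zeta=\abs\varepsilon=1$.
\end{theorem}

The main theorem of \cite{Wikstrom}, from which Theorem~\ref{thm:main} is
deduced there, now becomes a consequence.

\begin{corollary}\label{cor:atoms}
The number of atoms of any $M_6$-extremal function is exactly six.
\end{corollary}

Beyond basic function theory, the only theorem we quote is that of
Carath\'eodory and Toeplitz, stated in Section~\ref{sec:prelim}.

\subsection{Why no search is needed}
Up to a unimodular factor, a nonconstant $f\in\Bzero$ has the form
$\exp\bigl(-t(1+\omega)/(1-\omega)\bigr)$. Here $t>0$ is the \emph{total mass}
and $\omega$ is a self-map of $\D$ fixing the origin. The coefficient $a_6(f)$
depends on $\omega$ only through the polynomial
$D(w)=\sum_{j=0}^5a_6(\omega^{j+1})w^j$, and it does so linearly. Put
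$x=\abs{\omega'(0)}^2$. The leading coefficient of $D$ has modulus $x^3$, and
we show that
\[
\abs{D(w)}\le1-(1-\abs w^2)\,x\qquad(\abs w\le1).
\]
If $x$ is small, then $D$ is nearly a quartic, and its values at five points
nearly determine $a_6(f)$. If $x$ is large, then $D$ is small inside the disk.
These two facts are all that we need to know about $\omega$ to obtain the
bound.

Several parts of the argument have precedents. The weaker inequality
$\abs D\le1$ is a form of Rogosinski's theorem on subordination to convex maps
\cite{Rogosinski}. Subordination arguments of this kind were applied to the low
coefficients by Brown, Szapiel and Samaris \cite{Brown,Szapiel,Samaris}, whose
work we regard as the closest to ours. (We describe these papers from memory
and use no result from them.) Stupin \cite{Stupin} combines subordination with
the Carath\'eodory--Toeplitz theorem to treat small $t$, as we do. The
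coefficient inequality behind our bound for $D$ is Carlson's \cite{Carlson}.
From Xie \cite[\S\S5--6]{Xie} we take the monotonicity of truncated norms, the
use of an $H^1$ bound for large $t$, and the idea of passing between finitely
many masses by means of a second derivative. What we add is the sharpened bound
for $D$, its combination with a dilation identity, and the quadrature rules.

Sections~\ref{sec:prelim} and~\ref{sec:poly} introduce $D$ and prove the
inequality above. Section~\ref{sec:mass} treats large masses and the dependence
on the mass. Section~\ref{sec:quad} develops the quadrature bounds, and
Section~\ref{sec:results} applies them to prove Theorem~\ref{thm:main}.

\subsection*{Tool and computational resource disclosure}
This paper was written by an AI assistant, Claude (Anthropic). No program was
run. The numerical values were obtained by decimal arithmetic from the
displayed formulas and have not been rechecked by machine.

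\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\PP_5$ be the space of polynomials of degree at most five. We write $SG$
for the Taylor polynomial of degree six of $G$, and $\norm{\cdot}_2$ for the
norm of $H^2$. Decimals are exact rational numbers unless they are said to be
rounded.

We use the Carath\'eodory--Toeplitz theorem \cite[Ch.~4]{GS} in the following
form. \emph{If $c_0=1,c_1,\dots,c_n$ are real and the matrix
$(c_{\abs{j-k}})_{j,k=0}^n$ is positive semidefinite, then some probability
measure $\mu$ on $\T$ satisfies $\int\zeta^j\,d\mu(\zeta)=c_j$ for
$0\le j\le n$.}

\subsection{Subordination}\label{sec:sub}
For $s\ge0$ put
\[
F_s(w)=\exp\Bigl(-s\,\frac{1+w}{1-w}\Bigr).
\]
Then $\abs{F_s}\le1$ on $\D$ and $F_{s+s'}=F_sF_{s'}$. Let $f\in\Bzero$ be
nonconstant, and multiply it by a unimodular constant so that $f(0)=e^{-t}$
with $t>0$. Then $g=-\log f$ has positive real part and $g(0)=t$. Hence
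$\omega=(g-t)/(g+t)$ maps $\D$ into $\D$, $\omega(0)=0$, and
$f=F_t\circ\omega$.

From now on we fix a holomorphic $\omega\colon\D\to\D$ with $\omega(0)=0$, and
put
\[
m(s)=a_6(F_s\circ\omega),\qquad x=\abs{\omega'(0)}^2\in[0,1],
\]
\[
D(w)=\sum_{j=0}^5a_6(\omega^{j+1})\,w^j
     =a_6\Bigl(\frac{\omega}{1-w\omega}\Bigr).
\]

\subsection{Coefficients}
Define a linear functional $L_s$ on polynomials in $w$ by
\begin{equation}\label{eq:L}
L_s\bigl((w-1)^k\bigr)=\frac{(-2s)^k}{(k+1)!}\qquad(k\ge0),
\end{equation}
and let $c_j=c_j(s)=L_s(w^j)=\sum_k\binom jk(-2s)^k/(k+1)!$. Thus
\begin{gather*}
c_0=1,\qquad c_1=1-s,\qquad c_2=1-2s+\tfrac23s^2,\qquad
c_3=1-3s+2s^2-\tfrac13s^3,\\
c_4=1-4s+4s^2-\tfrac43s^3+\tfrac2{15}s^4,\\
c_5=1-5s+\tfrac{20}3s^2-\tfrac{10}3s^3+\tfrac23s^4-\tfrac2{45}s^5 .
\end{gather*}
Expand $F_s(w)=e^{-s}\exp(-2sw/(1-w))$ in powers of $w/(1-w)$, and use
$(w/(1-w))^{k+1}=\sum_j\binom jkw^{j+1}$. This gives
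\begin{equation}\label{eq:F}
F_s(w)=e^{-s}\Bigl(1-2s\sum_{j\ge0}c_j(s)\,w^{j+1}\Bigr).
\end{equation}
Since $\omega^k=O(z^k)$, it follows that
\begin{equation}\label{eq:m}
m(s)=\sum_{k=1}^6a_k(F_s)\,a_{k-1}(D)=-2se^{-s}L_s(D).
\end{equation}
In particular $m$ is smooth, and $m(s)\to0$ as $s\to0$ or $s\to\infty$.

\section{The polynomial inequality}\label{sec:poly}

\begin{lemma}\label{lem:key}
We have $\abs{a_5(D)}=x^3$ and
\begin{equation}\label{eq:key}
\abs{D(w)}\le1-(1-\abs w^2)\,x\qquad(\abs w\le1).
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $a_5(D)=a_6(\omega^6)=\omega'(0)^6$.

For the second we prove the case of Carlson's inequality that we need: if
$\phi=\sum\phi_kz^k$ is bounded by one in $\D$, then
\begin{equation}\label{eq:carlson}
\abs{\phi_6}\le1-\abs{\phi_0}^2-\abs{\phi_1}^2 .
\end{equation}
We may assume that $\phi_6\ge0$. With $V(z)=1+\bar\phi_1z^5+\bar\phi_0z^6$,
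Cauchy's formula and Parseval's identity give
\[
\phi_6+2\abs{\phi_0}^2+2\abs{\phi_1}^2=a_6(\phi V^2)\le\norm V_2^2
=1+\abs{\phi_0}^2+\abs{\phi_1}^2 ,
\]
which is \eqref{eq:carlson}. Now fix $w\in\D$ and take
\[
\phi=\frac{\omega-\bar w}{1-w\omega}
    =-\bar w+(1-\abs w^2)\frac{\omega}{1-w\omega}.
\]
Here $\phi_0=-\bar w$, $\phi_1=(1-\abs w^2)\omega'(0)$ and
$\phi_6=(1-\abs w^2)D(w)$. Dividing \eqref{eq:carlson} by $1-\abs w^2$ gives
\eqref{eq:key} in $\D$, and it extends to $\T$ by continuity.
\end{proof}

\section{Bounds for the total mass}\label{sec:mass}

The estimates of this section use only the bound $\abs D\le1$. Put
\[
\sigma(s)=\norm{SF_s}_2^2,\qquad\tau(s)=\norm{S\,\partial_s^2F_s}_2^2 .
\]
Direct differentiation shows that $s\,\partial_s^2F_s=sF_s-2wF_s'$. Together
with \eqref{eq:F} this yields
\begin{equation}\label{eq:sigmatau}
\begin{aligned}
\sigma(s)&=e^{-2s}\Bigl(1+4s^2\sum_{j=0}^5c_j^2\Bigr),\\
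\tau(s)&=e^{-2s}\Bigl(1+4\sum_{j=0}^5(2j+2-s)^2c_j^2\Bigr).
\end{aligned}
\end{equation}
Both functions are nonincreasing. Indeed, increasing $s$ by $h$ multiplies
$F_s$ and $\partial_s^2F_s$ by $F_h$, and for every holomorphic $G$,
\[
\norm{S(F_hG)}_2=\norm{S(F_h\,SG)}_2\le\norm{F_h\,SG}_2\le\norm{SG}_2 .
\]
Six evaluations of \eqref{eq:sigmatau} will be used:
\begin{equation}\label{eq:values}
\begin{gathered}
\sigma(1.4)<0.781,\qquad\sigma(2.6)<0.692,\\
\tau(1)<7.02,\quad\tau(1.32)<3.85,\quad\tau(2.1)<1.803,\quad\tau(2.5)<1 .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:large}
If $t\ge4$, then $\abs{m(t)}<0.7352<2/e$.
\end{proposition}

\begin{proof}
The polynomial $G=(SF_{1.4})(SF_{t-1.4})$ agrees with $F_t$ up to order six.
So \eqref{eq:m} can be written as
\[
m(t)=\frac1{2\pi}\int_0^{2\pi}
G(e^{-i\varphi})\,e^{i\varphi}D(e^{i\varphi})\,d\varphi .
\]
By the Cauchy--Schwarz inequality,
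\[
\abs{m(t)}^2\le\sigma(1.4)\,\sigma(t-1.4)\le\sigma(1.4)\,\sigma(2.6)
<0.781\cdot0.692<0.7352^2 .\qedhere
\]
\end{proof}

The next lemma says that a maximum of $\abs m$ of height $2/e$ or more cannot
lie between two nearby points at which $\abs m$ is smaller than $2/e$.

\begin{lemma}\label{lem:gap}
Suppose that $\abs m$ attains its maximum over $(0,\infty)$ at $t$, and that
$\abs{m(t)}\ge2/e$. Let $0<s\le t\le s'$, and let $\rho,\rho',\kappa\ge0$
satisfy
\[
\abs{m(s)}+\rho^2\le2/e,\qquad\abs{m(s')}+\rho'^2\le2/e,\qquad
\tau(s)\le4\kappa^4 .
\]
Then $\rho+\rho'\le\kappa(s'-s)$.
\end{lemma}

\begin{proof}
Differentiate the sum in \eqref{eq:m} twice. The Cauchy--Schwarz inequality and
$\norm D_2\le1$ give $\abs{m''}\le\sqrt\tau\le2\kappa^2$ on $[s,s']$. Choose
$\eta\in\T$ with $\eta\,m(t)>0$. The function $\Real(\eta\,m)$ has a maximum at
$t$, so its derivative vanishes there. Taylor's formula then gives
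$\abs{m(y)}\ge2/e-\kappa^2(y-t)^2$ for $y\in[s,s']$. Hence
$\rho\le\kappa(t-s)$ and $\rho'\le\kappa(s'-t)$, and we add these inequalities.
\end{proof}

\section{Quadrature}\label{sec:quad}

A \emph{rule at $s$} is a complex measure $\mu$ on $\overline\D$, together with
a number $E$, such that
\begin{equation}\label{eq:rule}
L_s(P)=\int P\,d\mu+E\,a_5(P)\qquad(P\in\PP_5).
\end{equation}
By Lemma~\ref{lem:key}, each rule gives a bound for $L_s(D)$. We use rules
with five nodes, built from the quadratics $Q_p(w)=w^2-pw+1$. For $-2<p<2$ the
zeros of $Q_p$ are two conjugate points of $\T$ with real part $p/2$.

\begin{lemma}\label{lem:five}
Let $p,q\in(-2,2)$ be distinct, let $r\in[-1,1]$, and let
$\Pi=(w-r)Q_pQ_q$. Put
\begin{equation}\label{eq:weights}
\begin{gathered}
U=\abs{L_s(\Pi)},\qquad W_r=\frac{\abs{L_s(Q_pQ_q)}}{Q_p(r)Q_q(r)},\\
W_p=\frac2{\abs{p-q}}\sqrt{\frac{u^2-puv+v^2}{(4-p^2)\,Q_p(r)}},
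\end{gathered}
\end{equation}
where $u=L_s((w-r)Q_q)$ and $v=L_s(w(w-r)Q_q)$. Define $W_q$ by interchanging
$p$ and $q$ throughout. There is a rule at $s$, supported on the zeros of
$\Pi$, with $\abs E=U$ and such that $\abs\mu$ gives mass $W_p$ to the zero set
of $Q_p$, mass $W_q$ to that of $Q_q$, and mass $W_r$ to $r$. Consequently
\begin{equation}\label{eq:five}
\abs{L_s(D)}\le W_p+W_q+W_r\bigl(1-(1-r^2)x\bigr)+Ux^3 .
\end{equation}
\end{lemma}

\begin{proof}
The five zeros of $\Pi$ are distinct. For $P\in\PP_5$, Lagrange interpolation
gives
\[
P(w)=a_5(P)\,\Pi(w)+\sum_{\Pi(\zeta)=0}P(\zeta)\,
\frac{\Pi(w)}{\Pi'(\zeta)(w-\zeta)} .
\]
Applying $L_s$, we obtain a rule with $E=L_s(\Pi)$ and
$\mu(\{\zeta\})=L_s(\Pi/(w-\zeta))/\Pi'(\zeta)$. At $\zeta=r$ this has modulus
$W_r$. If $Q_p(\zeta)=0$, then $\Pi/(w-\zeta)=(w-\bar\zeta)(w-r)Q_q$, so
\[
\abs{L_s(\Pi/(w-\zeta))}^2=\abs{v-\bar\zeta u}^2=u^2-puv+v^2 .
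\]
Moreover $Q_q(\zeta)=(p-q)\zeta$, and therefore
\[
\abs{\Pi'(\zeta)}^2=\abs{\zeta-\bar\zeta}^2\abs{\zeta-r}^2(p-q)^2
=(4-p^2)\,Q_p(r)\,(p-q)^2 .
\]
Each zero of $Q_p$ thus has mass $W_p/2$, and the same holds with $q$ in place
of $p$. Inequality \eqref{eq:five} now follows from Lemma~\ref{lem:key}.
\end{proof}

A rule at $s$ also controls every smaller mass. Passing to a smaller mass moves
the nodes into the disk, where \eqref{eq:key} is stronger.

\begin{lemma}\label{lem:dilate}
Let $(\mu,E)$ be a rule at $s$ with $\mu$ supported on $\T$. If $0<t\le s$ and
$\theta=t/s$, then
\begin{align*}
\abs{L_t(D)}&\le\int\abs{D(1-\theta+\theta\zeta)}\,d\abs\mu(\zeta)
              +\abs E\theta^5x^3\\
&\le\int\bigl(1-2\theta(1-\theta)(1-\Real\zeta)\,x\bigr)\,d\abs\mu(\zeta)
              +\abs E\theta^5x^3 .
\end{align*}
\end{lemma}

\begin{proof}
For every polynomial $P$ we have $L_t(P)=L_s\bigl(P(1-\theta+\theta w)\bigr)$;
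by \eqref{eq:L} this holds for $P=(w-1)^k$. Apply \eqref{eq:rule} to
$D(1-\theta+\theta w)$, whose coefficient of $w^5$ has modulus $\theta^5x^3$.
Then use \eqref{eq:key} and the identity
$1-\abs{1-\theta+\theta\zeta}^2=2\theta(1-\theta)(1-\Real\zeta)$, valid for
$\zeta\in\T$.
\end{proof}

\section{Results}\label{sec:results}

\subsection{The equality case}
The sharp constant comes from a single positive rule, taken at $s=9/8$.

\begin{proposition}\label{prop:small}
If $x\le\frac14$ and $0<t\le1.09$, then $\abs{m(t)}\le2te^{-t}\le2/e$. If in
addition $\abs{m(t)}=2/e$, then $t=1$ and $\omega(z)=\varepsilon z^6$ for some
$\varepsilon\in\T$.
\end{proposition}

\begin{proof}
At $s=9/8$ we have
\[
(c_0,\dots,c_4)=\Bigl(1,-\frac18,-\frac{13}{32},-\frac{163}{512},
-\frac{1253}{10240}\Bigr),\qquad0<c_5<\frac1{15}.
\]
The matrix $T=(c_{\abs{j-k}})_{j,k=0}^4$ has negative off-diagonal entries, and
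it maps $y=(16,16,17,16,16)$ to the nonnegative vector
$(\frac{27}{640},\frac9{32},0,\frac9{32},\frac{27}{640})$. Hence, for real
$\xi$,
\[
\xi^{\mathsf T}T\xi=\sum_j\frac{(Ty)_j}{y_j}\,\xi_j^2
+\sum_{j<k}\abs{T_{jk}}\,y_jy_k\Bigl(\frac{\xi_j}{y_j}-\frac{\xi_k}{y_k}\Bigr)^2
\ge0 .
\]
By the Carath\'eodory--Toeplitz theorem there is a probability measure $\mu$ on
$\T$ with moments $c_0,\dots,c_4$. With $E=c_5-\int\zeta^5\,d\mu$ it is a rule
at $9/8$, and
\[
\abs E\le\frac{16}{15},\qquad\int(1-\Real\zeta)\,d\mu=\frac98 .
\]
Apply Lemma~\ref{lem:dilate} with $\theta=8t/9$. Since $\theta^5\le\theta$ and
$x^3\le x/16$,
\[
\abs{L_t(D)}\le1-\frac94\,\theta(1-\theta)x+\frac{\theta x}{15}
=1-\theta x\Bigl(\frac94-2t-\frac1{15}\Bigr).
\]
The last bracket is at least $0.07-\frac1{15}>0$. So $\abs{L_t(D)}\le1$, and
\eqref{eq:m} gives the stated bound.

Suppose that $\abs{m(t)}=2/e$. Then $t=1$, $\abs{L_1(D)}=1$ and $x=0$. The
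first inequality of Lemma~\ref{lem:dilate} now forces
$\abs{D(\frac19+\frac89\zeta)}=1$ for $\mu$-almost every $\zeta$. As
$\int\zeta\,d\mu\ne1$, this happens for some $\zeta\ne1$, and then
$\frac19+\frac89\zeta\in\D$. By the maximum principle $D$ is a unimodular
constant. Thus $\abs{a_6(\omega)}=\abs{D(0)}=1$, and Parseval's identity gives
$\omega(z)=\varepsilon z^6$.
\end{proof}

\subsection{Nine rules}
Table~\ref{tab:rules} lists nine choices of $(s,p,q,r)$, with upper bounds for
the quantities \eqref{eq:weights}. Its last column satisfies
\begin{equation}\label{eq:B}
\abs{m(s)}\le B\qquad\text{provided that $s\ge1.6$ or $x\le\tfrac14$.}
\end{equation}
To see this, multiply \eqref{eq:five} by $2se^{-s}$. In the last six rows use
$x\le1$. In the first three rows the right side of \eqref{eq:five} is convex in
$x$, so it suffices to evaluate it at $x=0$ and $x=\frac14$.

\begin{table}[ht]
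\centering\small
\begin{tabular}{l rrr cccc c}
\toprule
$s$ & $p$ & $q$ & $r$ & $W_p$ & $W_q$ & $W_r$ & $U$ & $B$\\
\midrule
1.2  & $0.65$  & $-1.55$ & $-0.5$ & 0.6011 & 0.3411 & 0.0661 & 0.8141 & 0.7292\\
1.32 & $0.65$  & $-1.55$ & $-0.5$ & 0.6186 & 0.3532 & 0.0633 & 0.7467 & 0.7300\\
1.45 & $0.62$  & $-1.55$ & $-0.5$ & 0.6377 & 0.3715 & 0.0653 & 0.6650 & 0.7310\\
\midrule
1.6  & $0.719$ & $-1.06$ & $-1$   & 0.5716 & 0.3902 & 0.1651 & 0.0002 & 0.7282\\
1.8  & $0.525$ & $-1.2$  & $-1$   & 0.6333 & 0.4015 & 0.1647 & 0.0005 & 0.7141\\
2.1  & $0.24$  & $-1.7$  & $1$    & 0.8093 & 0.5407 & 0.0150 & 0.0009 & 0.7026\\
2.5  & $0.123$ & $-1.7$  & $1$    & 0.9821 & 0.6750 & 0.0802 & 0.0003 & 0.7132\\
3    & $-0.2$  & $-1.8$  & $1$    & 1.3301 & 0.8138 & 0.1388 & 0      & 0.6819\\
3.7  & $1.165$ & $-0.7$  & $-1$   & 0.4395 & 2.2638 & 0.9024 & 0.0001 & 0.6597\\
\bottomrule
\end{tabular}
\medskip
\caption{The nine rules. The first four columns are exact and the others are
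upper bounds.}
\label{tab:rules}
\end{table}

The rule at $1.6$ alone disposes of the region in which $x$ is large and the
mass is small.

\begin{proposition}\label{prop:bigx}
If $x\ge\frac14$ and $0<t\le1.6$, then $\abs{m(t)}<2/e$.
\end{proposition}

\begin{proof}
The nodes of the rule at $1.6$ lie on $\T$. On the three groups of nodes,
$1-\Real\zeta$ equals $0.6405$, $1.53$ and $2$. The last integrand in
Lemma~\ref{lem:dilate} is nonnegative, so we may replace the weights by their
upper bounds. These have sum $1.1269$, and
\[
0.5716\cdot0.6405+0.3902\cdot1.53+0.1651\cdot2>1.28 .
\]
With $\theta=t/1.6$ and $\frac14\le x\le1$ we obtain
\begin{align*}
\abs{L_t(D)}&\le1.128-0.64\,\theta(1-\theta)=1.128-\tfrac14t(1.6-t)\\
&=1+\tfrac38(t-1)^2-\tfrac18(t-1.4)^2-0.002 .
\end{align*}
On the other hand, the exponential function lies above its cubic Taylor
polynomial on the whole real line. For $0<t\le1.6$ this gives
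\[
\frac{e^{t-1}}t\ge1+\frac{t+2}{6t}(t-1)^2\ge1+\tfrac38(t-1)^2 .
\]
So $\abs{L_t(D)}<e^{t-1}/t$, and \eqref{eq:m} gives $\abs{m(t)}<2/e$.
\end{proof}

\subsection{The case $n=6$}
Table~\ref{tab:gaps} adds two masses to those of Table~\ref{tab:rules}. The
bound \eqref{eq:B} holds at $s=1.09$ by Proposition~\ref{prop:small}, because
$2.18e^{-1.09}<0.7330$. It holds at $s=4$ by Proposition~\ref{prop:large}.
The numbers $\rho$ and $\kappa$ in the table are chosen so that
\[
B+\rho^2\le0.7357<2/e,\qquad\tau(s)\le4\kappa^4 .
\]
The second inequality follows from \eqref{eq:values} and the monotonicity of
$\tau$. The last two columns show that any two consecutive rows satisfy
\begin{equation}\label{eq:overlap}
\rho+\rho'>\kappa(s'-s).
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{l c c c c c}
\toprule
$s$ & $B$ & $\rho$ & $\kappa$ & $\rho+\rho'$ & $\kappa(s'-s)$\\
\midrule
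1.09 & 0.7330 & 0.051 & 1.16 & 0.131 & 0.1276\\
1.2  & 0.7292 & 0.080 & 1.16 & 0.155 & 0.1392\\
1.32 & 0.7300 & 0.075 & 1    & 0.143 & 0.13\\
1.45 & 0.7310 & 0.068 & 1    & 0.154 & 0.15\\
1.6  & 0.7282 & 0.086 & 1    & 0.232 & 0.2\\
1.8  & 0.7141 & 0.146 & 1    & 0.327 & 0.3\\
2.1  & 0.7026 & 0.181 & 0.82 & 0.331 & 0.328\\
2.5  & 0.7132 & 0.150 & 0.71 & 0.381 & 0.355\\
3    & 0.6819 & 0.231 & 0.71 & 0.506 & 0.497\\
3.7  & 0.6597 & 0.275 & 0.71 & 0.275 & 0.213\\
4    & 0.7352 & 0     &      &       & \\
\bottomrule
\end{tabular}
\medskip
\caption{The data for Lemma~\ref{lem:gap}. A prime refers to the next row.}
\label{tab:gaps}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\Bzero$ satisfy $\abs{a_6(f)}\ge2/e$. By Section~\ref{sec:sub},
$f=\zeta\,F_{t_0}\circ\omega$ with $\zeta\in\T$ and $t_0>0$. The function
$\abs m$ attached to this $\omega$ attains its maximum at some $t>0$, and
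$\abs{m(t)}\ge\abs{m(t_0)}\ge2/e$. By Proposition~\ref{prop:large}, $t<4$.

We claim that $x\le\frac14$ and $t\le1.09$. If not, then either $x\le\frac14$
and $t>1.09$, or $x>\frac14$; in the second case $t>1.6$ by
Proposition~\ref{prop:bigx}. In both cases $t$ lies between two consecutive
masses $s<s'$ of Table~\ref{tab:gaps} at each of which \eqref{eq:B} applies.
Lemma~\ref{lem:gap} then contradicts \eqref{eq:overlap}, and the claim is
proved.

Proposition~\ref{prop:small} now gives $\omega(z)=\varepsilon z^6$ with
$\varepsilon\in\T$. Hence $\abs{a_6(f)}=2t_0e^{-t_0}$. This is at least $2/e$
only when $t_0=1$, and then it equals $2/e$. Therefore
$f(z)=\zeta f_6(\varepsilon'z)$, where $\varepsilon'$ is a sixth root of
$-\varepsilon$. Conversely, every such function has $\abs{a_6}=2/e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:atoms}]
By Theorem~\ref{thm:main}, an $M_6$-extremal function is a unimodular multiple
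of $F_1(\varepsilon z^6)$ for some $\varepsilon\in\T$. The identity
\[
\frac{1+\varepsilon z^6}{1-\varepsilon z^6}
=\frac16\sum_{\alpha^6=\varepsilon}\frac{1+\alpha z}{1-\alpha z}
\]
puts it in the form \eqref{eq:atomic} with $N=6$. The representation is unique
up to relabelling, since the $\bar\alpha_j$ are the poles of the exponent.
\end{proof}

\subsection{Verification and reproducibility}
Apart from arithmetic displayed above, the reader has to check the six values
\eqref{eq:values} and the nine rows of Table~\ref{tab:rules}. Each value comes
from \eqref{eq:sigmatau}. Each row comes from \eqref{eq:weights} and takes two
square roots and one exponential. How the nodes were chosen plays no part in
the proof. For convenience, Table~\ref{tab:c} lists the numbers $c_j$ that
occur.

As an example, take $s=3$, where $(c_0,\dots,c_5)=(1,-2,1,1,-0.2,-0.8)$ and
$(p,q,r)=(-0.2,-1.8,1)$. Then $(w-r)Q_q=w^3+0.8w^2-0.8w-1$, so
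$(u,v)=(2.4,1.8)$. Interchanging $p$ and $q$ gives $(u,v)=(-2.4,1.8)$. Also
$L_3(Q_pQ_q)=L_3(wQ_pQ_q)=1.16$. Hence $U=0$ and
\[
W_p=\frac54\sqrt{\frac{9.864}{8.712}},\qquad
W_q=\frac54\sqrt{\frac{1.224}{2.888}},\qquad W_r=\frac{1.16}{8.36}.
\]
Their sum is less than $2.2827$, and $6e^{-3}\cdot2.2827<0.6819$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l rrrr}
\toprule
$s$ & $c_2$ & $c_3$ & $c_4$ & $c_5$\\
\midrule
1    & $-0.333333$ & $-0.333333$ & $-0.200000$ & $-0.044444$\\
1.2  & $-0.440000$ & $-0.296000$ & $-0.067520$ & $0.111808$\\
1.32 & $-0.478400$ & $-0.241856$ & $0.027770$  & $0.195302$\\
1.4  & $-0.493333$ & $-0.194667$ & $0.093547$  & $0.242034$\\
1.45 & $-0.498333$ & $-0.161208$ & $0.134568$  & $0.266710$\\
1.6  & $-0.493333$ & $-0.045333$ & $0.252480$  & $0.316366$\\
1.8  & $-0.440000$ & $0.136000$  & $0.383680$  & $0.318592$\\
2.1  & $-0.260000$ & $0.433000$  & $0.485080$  & $0.180244$\\
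2.5  & $0.166667$  & $0.791667$  & $0.375000$  & $-0.215278$\\
2.6  & $0.306667$  & $0.861333$  & $0.298347$  & $-0.335545$\\
3    & $1.000000$  & $1.000000$  & $-0.200000$ & $-0.800000$\\
3.7  & $2.726667$  & $0.395667$  & $-1.588520$ & $-0.952136$\\
\bottomrule
\end{tabular}
\medskip
\caption{The values $c_j(s)$, rounded to six places. Recall that $c_0=1$ and
$c_1=1-s$.}
\label{tab:c}
\end{table}

\section{Related results and further directions}

The proof of Lemma~\ref{lem:key} works for every $n\ge3$. The polynomial
$a_n(\omega/(1-w\omega))$ satisfies \eqref{eq:key}, and its coefficient of
$w^{n-1}$ has modulus $x^{n/2}$. The dilation identity in
Lemma~\ref{lem:dilate} does not depend on $n$ either. The quadrature rules do,
and we make no claim about the seventh coefficient, for which the proofs in
\cite{Xie,Wikstrom} are computer-assisted. For larger $n$ one could try the
full form of Carlson's inequality, which also involves $a_2(\omega)$ and so
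gives control of the next coefficient of the polynomial.

\end{document}
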